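\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathscr{C}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\td}{\tau_{[d]}}
\newcommand{\xr}{\xrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
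\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\Mod}{\mathsf{Mod}}
\DeclareMathOperator{\md}{\mathsf{mod}}

\begin{document}

\begin{center}
{\Large\bf $(d+1)$-term relative silting subcategories, $\td$-tilting pairs\\[1mm] and half exact functors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\R$ be a $d$-rigid subcategory of a Krull--Schmidt triangulated category $\C$. We define its extended module category $\md_d\R$ to be the category of finitely presented half exact functors on $\R*\cdots*\R[d-1]$. Our main result is a bijection between the $(d+1)$-term relative presilting subcategories of $\C$ and the $\td$-rigid pairs of $\md_d\R$, under which relative silting subcategories correspond to support $\td$-tilting pairs. It requires no enhancement, no $t$-structure, no Hom-finiteness and no vanishing of negative extensions. The case $d=1$ is the theorem of Zhou and Zhu \cite{ZZ}. When $\Hom(\R[i],\R)=0$ for $0<i<d$, we also obtain a bijection with the $(d+1)$-term silting subcategories of $K^b(\R)$, which was proved for algebraic $\C$ in \cite{ZZZ}. Finally, we show that the first bijection fails without the Krull--Schmidt property, and we classify the relative silting subcategories in that generality by certain classes of functors.\\[0.2cm]
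\textbf{Key words:} $d$-rigid subcategories; relative silting subcategories; extended module categories; half exact functors; support $\td$-tilting pairs.\\[0.2cm]
\textbf{2020 Mathematics Subject Classification:} 18G80; 16G10; 16E35.
\end{abstract}

\section{Introduction}

Adachi, Iyama and Reiten \cite{AIR} showed that the cluster tilting objects of a $2$-Calabi--Yau triangulated category are parametrized by the support $\tau$-tilting modules over the endomorphism algebra of any one of them. Yang and Zhu \cite{YZ} removed the Calabi--Yau condition by passing to relative cluster tilting objects, and Fu, Geng and Liu \cite{FGL} allowed the initial object to be merely rigid. For subcategories, the corresponding results are due to Iyama, J{\o}rgensen and Yang \cite{IJY} in the silting case and to Yang, Zhou and Zhu \cite{YZZ} in the cluster tilting case. Zhou and Zhu \cite{ZZ} unified these results. For any rigid subcategory $\R$ of a Hom-finite Krull--Schmidt triangulated category $\C$, they matched the $\R[1]$-rigid subcategories of $\R*\R[1]$ with the $\tau$-rigid pairs of $\md\R$, and the two-term weak $\R[1]$-cluster tilting subcategories with the support $\tau$-tilting pairs. Further two-term results can be found in \cite{LZ,Ya}.

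Objects with $d+1$ terms have been studied under two kinds of hypotheses. In the first, $\R$ is presilting and comes with a $t$-structure. Gupta \cite{Gu} and Y.~Zhou \cite{Zh} related $(d+1)$-term silting complexes over a finite dimensional algebra to its extended module category, and $\td$-tilting pairs were introduced in \cite{Zh}. This was carried over to extended hearts by Wei and Zhou \cite{WZ}; see also \cite{HZ,ST}. In the second, $\R$ is only \emph{$d$-rigid}, that is, $\Hom(\R,\R[i])=0$ for $1\le i\le d$, but $\C$ is algebraic and
\begin{equation}\label{van}
\Hom(\R[i],\R)=0\quad\text{for }1\le i\le d-1.
\end{equation}
Zhang, Zhou and Zhu \cite{ZZZ} then obtain a bijection between the silting subcategories of the extriangulated category $\R*\cdots*\R[d]$ and the $(d+1)$-term silting subcategories of $K^b(\R)$; see also Silberberg \cite{Si}. For $d=1$, the theorem of \cite{ZZ} needs neither kind of hypothesis. We prove that the same is true for every $d$.

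Let $\R$ be $d$-rigid, and put
\[
\cP=\R*\R[1]*\cdots*\R[d-1],\qquad \A=\cP*\R[d],\qquad \HH(X)=\Hom(-,X)|_{\cP}.
\]
For $d\ge2$, the silting theory of $\A$ is not determined by the additive category $\R$ (Example \ref{exA2}). We therefore replace $\md\R$ by the category $\md_d\R$ of finitely presented half exact functors on $\cP$. This category, its $\td$-rigid pairs and its support $\td$-tilting pairs are defined using only $\cP$ and the triangles in $\cP$. For $d=1$ they are $\md\R$ and the pairs of \cite{IJY}. The following is our main theorem.

\begin{thm}[see Theorems \ref{equiv}, \ref{bij1} and \ref{bij2}]\label{main}
Suppose that $\C$ is a Krull--Schmidt triangulated category, $d\ge1$, and $\R$ is a $d$-rigid subcategory. Then $\HH$ gives an equivalence $\A/[\R[d]]\simeq\md_d\R$, and
\[
\Phi\colon\X\longmapsto\big(\HH(\X),\ \R\cap\X[-d]\big)
\]
is a bijection between
\begin{itemize}
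\item[\rm(I)] $(d+1)$-term relative presilting subcategories of $\C$, and
\item[\rm(II)] $\td$-rigid pairs of $\md_d\R$.
\end{itemize}
Under this bijection, the following subsets correspond to each other:
\begin{itemize}
\item[\rm(I$'$)] $(d+1)$-term relative silting subcategories of $\C$;
\item[\rm(II$'$)] support $\td$-tilting pairs of $\md_d\R$.
\end{itemize}
\end{thm}

When $d=1$, this is \cite[Theorem 1.1]{ZZ}. When $\R$ is $(d+1)$-cluster tilting, we have $\A=\C$ by \cite[Theorem 3.1]{IY}, and the theorem extends the bijection of \cite{YZZ} to all higher cluster tilting subcategories. When $\R$ is silting, it describes all $(d+1)$-term silting subcategories, whether or not they are contravariantly finite.

The main difficulty for $d\ge2$ is to lift a coresolution from $\md_d\R$ to $\C$, because the successive cones may leave $\A$. One can keep them in $\A$ by adding summands $Q[d]$ with $Q\in\R$, but this may destroy rigidity. We show that a minimal choice of $Q$ never does (Lemma \ref{nakayama}).

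Our second result removes the enhancement from the silting bijection of \cite{ZZZ}.

\begin{thm}[see Theorem \ref{complexes}]\label{main2}
In the situation of Theorem \ref{main}, assume \eqref{van}. Then the $(d+1)$-term relative (pre)silting subcategories of $\C$ are in bijection with the $(d+1)$-term (pre)silting subcategories of $K^b(\R)$.
\end{thm}

None of the $d-1$ conditions in \eqref{van} can be omitted here (Example \ref{exA2}). In Section 6 we turn to the Krull--Schmidt hypothesis in Theorem \ref{main}. Without it, $\Phi$ can fail to be injective for every $d$, including $d=1$ (Example \ref{exKS}). Nevertheless, the relative silting subcategories can be classified by classes of functors on $\cP$ in an arbitrary triangulated category (Theorem \ref{classes}).

We fix some conventions. The triangulated category $\C$ is essentially small, with shift $[1]$. Subcategories are full and closed under isomorphisms, finite direct sums and direct summands. We write $[\X]$ for the ideal of morphisms factoring through $\X$, and $\X*\mathscr Y$ for the class of objects $Z$ admitting a triangle $X\to Z\to Y\to X[1]$ with $X\in\X$ and $Y\in\mathscr Y$. Put $\R^{[a,b]}=\R[a]*\cdots*\R[b]$, which is $0$ if $a>b$. The category of contravariant additive functors from $\cP$ to abelian groups is $\Mod\cP$, and $\md\cP$ consists of the finitely presented ones. Throughout, $\R$ is $d$-rigid. \emph{We assume that $\C$ is Krull--Schmidt in Sections 3, 4 and 5 only.}

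\section{Relative presilting subcategories and related subcategories}

Since $\R$ is $d$-rigid, we have
\begin{equation}\label{orth}
\Hom(\R,\cP[1])=0=\Hom(\cP,\R[d]).
\end{equation}
Every $X\in\A$ has a \emph{resolution}, by which we mean a sequence of triangles
\begin{equation}\label{res}
\Omega^{i+1}X\xr{u_i}R_i\xr{p_i}\Omega^iX\xr{\partial_i}\Omega^{i+1}X[1]\qquad(0\le i\le d)
\end{equation}
with $R_i\in\R$, $\Omega^0X=X$ and $\Omega^{d+1}X=0$. Then $\Omega^iX\in\R^{[0,d-i]}$, and each $p_i$ is a right $\R$-approximation. There is also a triangle
\begin{equation}\label{top}
Q[d-1]\xr{w}X'\xr{\iota}X\xr{q}Q[d]\qquad(Q\in\R,\ X'\in\cP).
\end{equation}
By \eqref{orth}, $q$ is a left $\R[d]$-approximation. We write $\sigma X=X'[1]$.

\begin{lem}\label{closed}
{\rm(a)} $\cP$ is closed under extensions, and $\A*\cP[1]\subseteq\A$.

{\rm(b)} $\R^{[0,n]}$ is closed under direct summands for $0\le n\le d$.
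\end{lem}

\begin{proof}
(a) For $0\le j\le i\le d-1$ we have $\Hom(\R[j],\R[i+1])=0$. So every object of $\R[i]*\R[j]$ is a direct sum of an object of $\R[j]$ and an object of $\R[i]$. Reordering the factors gives $\cP*\cP=\cP$. Hence $\A*\cP[1]=\R*\cP[1]*\cP[1]=\A$.

(b) We use induction on $n$, the case $n=0$ being clear. Take a triangle $W\to R\xr{p}Z_1\oplus Z_2\to W[1]$ with $R\in\R$ and $W\in\R^{[0,n-1]}$, and let $p_1,p_2$ be the components of $p$. Since $p$ is a right $\R$-approximation, an automorphism of $R\oplus R$ transforms $p_1\oplus p_2$ into $(p,0)$. So the cocone of $p_1$ is a summand of $W\oplus R$, and it lies in $\R^{[0,n-1]}$ by induction. Thus $Z_1\in\R^{[0,n]}$.
\end{proof}

We recall the relative structure on $\A$; see \cite[Section 2.2]{ZZZ}. For $X,Y\in\A$, put
\[
\EE(X,Y)=[\cP[1]](X,Y[1]).
\]
By \eqref{orth} and \eqref{res}, this group consists of the morphisms $X\to Y[1]$ whose composite with every morphism from $\R$ is zero. A \emph{conflation} is a triangle $Y\to Z\to X\to Y[1]$ with $X,Y,Z\in\A$ and third morphism in $\EE(X,Y)$; its first morphism is an \emph{inflation}. The condition $Z\in\A$ is automatic, since $Z$ is the cone of a morphism $\Omega X\to R_0\oplus Y$. Hence $(\A,\EE)$ is an extriangulated category by \cite[Proposition 3.19]{HLN} and \cite[Remark 2.18]{NP}. The triangles \eqref{res} and \eqref{top} are conflations, as are $X'\to X\to Q[d]$ and $X\to Q[d]\to\sigma X$. In particular, $\A$ has enough projectives $\R$ and enough injectives $\R[d]$. Its higher extension groups are
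\begin{equation}\label{Ei}
\EE^i(X,Y)=\EE(\Omega^{i-1}X,Y)\cong\Coker\Hom(u_{i-1},Y)\cong\EE(X,\sigma^{i-1}Y)\qquad(i\ge1).
\end{equation}
They vanish for $i>d$, and each conflation gives long exact sequences in both variables \cite[Section 5.1]{LN}. We write $X\perp Y$ if $\EE^i(X,Y)=0$ for all $i\ge1$, and use the same notation for subcategories.

\begin{defn}
A subcategory $\X\subseteq\A$ is \emph{$(d+1)$-term relative presilting} if $\X\perp\X$. It is \emph{$(d+1)$-term relative silting} if, in addition, $\A$ is the only thick subcategory of $\A$ containing $\X$. Here a subcategory is \emph{thick} if it contains all three terms of a conflation whenever it contains two of them.
\end{defn}

We usually omit the words ``$(d+1)$-term''. These are the (pre)silting subcategories of $(\A,\EE)$ in the sense of Adachi and Tsukamoto, whose theorem we now recall. Let $\X^\vee$ (resp.\ $\X^\wedge$) be the class of objects having a finite coresolution (resp.\ resolution) by objects of $\X$, formed with conflations. A pair of subcategories $(\V,\W)$ is a \emph{hereditary cotorsion pair} if $\V\perp\W$ and every $Z\in\A$ has conflations $Z\to W\to V$ and $W'\to V'\to Z$ with $V,V'\in\V$ and $W,W'\in\W$. It is \emph{bounded} if $\V^\wedge=\A=\W^\vee$. In $\A$ boundedness is automatic, because $\R\subseteq\V$, $\R[d]\subseteq\W$ and $\R^\wedge=\A=\R[d]^\vee$.

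\begin{thm}[{\cite[Theorem 5.7]{AT}}]\label{AT}
The map $\X\mapsto(\X^\vee,\X^\wedge)$ is a bijection from the silting subcategories of an extriangulated category to its bounded hereditary cotorsion pairs. The inverse is $(\V,\W)\mapsto\V\cap\W$.
\end{thm}

For relative silting $\X$, it follows that $\X^\vee=\{Z\mid Z\perp\X\}$ and $\X^\wedge=\{Z\mid\X\perp Z\}$. Therefore
\begin{equation}\label{max}
\X=\{Z\in\A\mid Z\perp\X\text{ and }\X\perp Z\}.
\end{equation}

\begin{lem}\label{cores}
A relative presilting subcategory $\X$ is relative silting if and only if each $R\in\R$ has conflations $Z_i\to X_i\to Z_{i+1}$ $(0\le i<d)$ with $Z_0=R$, $X_i\in\X$ and $Z_d\in\X$. In this case each $Z_i\to X_i$ is a left $\X$-approximation.
\end{lem}

\begin{proof}
If the conflations exist, then a thick subcategory containing $\X$ contains $\R$, and so it equals $\A$. Conversely, let $\X$ be relative silting. As $R\in\X^\vee$, there are conflations $Z_i\to X_i\to Z_{i+1}$ with $Z_0=R$, $X_i\in\X$ and all $Z_i\in\X^\vee$. For $j\ge1$ we have $\EE^j(\X,Z_d)\cong\EE^{j+d}(\X,R)=0$. So $Z_d\in\X$ by \eqref{max}. The last assertion holds because $\EE(Z_{i+1},\X)=0$.
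\end{proof}

\begin{rem}\label{special}
(a) Let $d=1$. Then relative presilting means two-term $\R[1]$-rigid. By Lemma \ref{cores} and \eqref{max}, relative silting means two-term weak $\R[1]$-cluster tilting in the sense of \cite[Definition 2.3]{ZZ}.

(b) Let $\R$ be silting in $\C$. Then $\EE^i(X,Y)=\Hom(X,Y[i])$, and the relative (pre)silting subcategories are the (pre)silting subcategories of $\C$ contained in $\A$. Indeed, if $\X\subseteq\A$ is silting in $\C$, then $\R\subseteq\X[-d]*\cdots*\X$ by \cite[Lemma 3.7]{AMY}. This gives triangles as in Lemma \ref{cores}. Their terms lie in $\A$, since $\Hom(\R,Z_i[j])=0=\Hom(Z_i,\R[d+j])$ for $j>0$.
\end{rem}

\begin{lem}\label{infl}
A morphism $a\colon X\to U$ in $\A$ is an inflation if and only if every morphism from $X$ to $\R[d]$ factors through $a$.
\end{lem}

\begin{proof}
The condition is necessary because the objects of $\R[d]$ are injective. For the converse, take \eqref{top} and apply the octahedral axiom to $q=(0,1)\binom aq$. The cone of $\binom aq\colon X\to U\oplus Q[d]$ is an extension of $X'[1]$ by $U$, and its morphism to $X[1]$ factors through $X'[1]$. So $\binom aq$ is an inflation by Lemma \ref{closed}(a). If $q$ factors through $a$, then $\binom aq\cong\binom a0$. The triangle on $a$ is then a direct summand of a conflation, and it is a conflation by Lemma \ref{closed}(b).
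\end{proof}

\section{Half exact functors and extended module categories}

\begin{defn}
A functor $F\in\Mod\cP$ is \emph{half exact} if $F(Y_3)\to F(Y_2)\to F(Y_1)$ is exact for each triangle $Y_1\to Y_2\to Y_3\to Y_1[1]$ with all $Y_i\in\cP$. The \emph{extended module category} $\md_d\R$ is the subcategory of half exact functors in $\md\cP$.
\end{defn}

For $d=1$ all these triangles split, so $\md_1\R=\md\R$. In that case the next result is \cite[Proposition 6.2]{IY}.

\begin{thm}\label{equiv}
The functor $\HH$ gives an equivalence $\A/[\R[d]]\to\md_d\R$.
\end{thm}

\begin{proof}
\textbf{Step 1:} The functor is well defined and fully faithful.

Let $X\in\A$. The functor $\HH X$ is half exact, and by \eqref{orth} the triangle \eqref{top} gives a projective presentation
\begin{equation}\label{pres}
\HH(Q[d-1])\xr{\HH w}\HH X'\xr{\HH\iota}\HH X\to0.
\end{equation}
Thus morphisms $\HH X\to\HH Y$ correspond to morphisms $y\colon X'\to Y$ with $yw=0$. Each such $y$ equals $x\iota$ for some $x\colon X\to Y$. Moreover, $x\iota=0$ if and only if $x$ factors through $q$. Since $\HH(\R[d])=0$, the claim follows.

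\smallskip
\textbf{Step 2:} The functor is dense.

We attach cells, as in the proof of Brown representability. Let $F=\Coker\HH u$ be half exact, where $u\colon Y_1\to Y_0$ lies in $\cP$, and let $\xi\in F(Y_0)$ be the canonical generator. Take triangles
\[
K\xr{k}Y_1\xr{r}Q[d-1]\xr{\partial}K[1],\qquad K\xr{uk}Y_0\xr{v}Y\xr{s}K[1]
\]
with $K\in\R^{[0,d-2]}$ and $Q\in\R$. Then $K$, $K[1]$ and $Y$ belong to $\cP$. There is a morphism $w\colon Q[d-1]\to Y$ with $wr=vu$ and $sw=\partial$.

Since $F(uk)\xi=0$, we can write $\xi=F(v)\eta$ with $\eta\in F(Y)$. Since $F(r)F(w)\eta=F(u)\xi=0$, we can write $F(w)\eta=F(\partial)\zeta$ with $\zeta\in F(K[1])$. Replacing $\eta$ by $\eta-F(s)\zeta$, we obtain $F(v)\eta=\xi$ and $F(w)\eta=0$. Now $v$ and $\eta$ induce morphisms $F\to\Coker\HH w\to F$ whose composite is the identity. So $F$ is a summand of $\HH X$, where $X\in\A$ is the cone of $w$. As $\A/[\R[d]]$ is Krull--Schmidt, its idempotents split, and $F$ lies in the essential image.
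\end{proof}

\begin{rem}\label{known}
If $\R=\proj\Lambda\subseteq K^b(\proj\Lambda)$ for a finite dimensional algebra $\Lambda$, then $\A/[\R[d]]$ is equivalent to the extended module category of \cite{Gu,Zh}. If $\C$ is algebraic and $\R$ is $(d+1)$-cluster tilting, Mochizuki \cite{Mo} describes this quotient by dg modules. Theorem \ref{equiv} identifies both categories with $\md_d\R$.
\end{rem}

We next define a suspension. For $F\in\Mod\cP$ and $Y\in\cP$, take the first triangle $\Omega Y\to R_0\to Y\to\Omega Y[1]$ of a resolution and put
\[
(\Sigma F)(Y)=\Coker\big(F(R_0)\to F(\Omega Y)\big).
\]
A morphism $Y\to Y_1$ extends to a morphism of such triangles. Its component $\Omega Y\to\Omega Y_1$ is unique up to morphisms factoring through $\Omega Y\to R_0$. So $\Sigma$ is an endofunctor of $\Mod\cP$, independent of the choices. For $X\in\A$, there is a natural isomorphism $\Sigma\HH X\cong\EE(-,X)|_{\cP}$. The conflation $X\to Q[d]\to\sigma X$ and \eqref{orth} identify this functor with $\HH(\sigma X)$. Hence
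\begin{equation}\label{Sigma}
\Sigma^i\HH X\cong\EE^i(-,X)|_{\cP}\cong\HH(\sigma^iX)\qquad(i\ge1).
\end{equation}
In particular, $\Sigma$ preserves $\md_d\R$, and $\Sigma^d$ vanishes on it.

\begin{defn}
Let $N\in\md_d\R$. A projective presentation $P_1\xr{\pi}P_0\to M\to0$ in $\md\cP$ has \emph{Property $(S_d)$ with respect to $N$} if $\Hom(\pi,N)$ is surjective and $\Hom(\pi,\Sigma^iN)$ is bijective for all $i\ge1$.
\end{defn}

For $d=1$ the second condition is empty, and we recover Property (S) of \cite[Definition 1.3]{IJY}.

\begin{lem}\label{propS}
Let $X,Y\in\A$ and $R\in\R$.
\begin{itemize}
\item[\rm(a)] $X\perp Y$ if and only if \eqref{pres} has Property $(S_d)$ with respect to $\HH Y$.
\item[\rm(b)] $R[d]\perp Y$ if and only if $(\HH Y)(R[j])=0$ for $0\le j<d$.
\end{itemize}
\end{lem}

\begin{proof}
The conflation \eqref{top} gives an exact sequence
\begin{equation}\label{les}
\begin{split}
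\Hom(X',Y)\to\Hom(Q[d-1],Y)\to\EE(X,Y)&\to\EE(X',Y)\\
&\to\EE(Q[d-1],Y)\to\EE^2(X,Y)\to\cdots.
\end{split}
\end{equation}
By \eqref{Sigma} and Yoneda's lemma, the maps induced by $w$ in this sequence are $\Hom(\HH w,\Sigma^i\HH Y)$ for $i\ge0$. This proves (a). Part (b) follows from \eqref{Ei}, which gives $\EE^i(R[d],Y)\cong\Hom(R[d-i],Y)$ for $1\le i\le d$.
\end{proof}

Cokernels of morphisms between half exact functors need not be half exact, so we use the following substitute.

\begin{defn}
Let $f\colon M\to N$ be a morphism in $\md_d\R$. An object $C\in\md_d\R$ is a \emph{homotopy cokernel} of $f$ if there is a weak cokernel $g\colon N\to C$ of $f$ in $\md_d\R$ such that $\Coker g\cong\Ker\Sigma f$ in $\Mod\cP$.
\end{defn}

For $d=1$ this says that the weak cokernel $g$ is an epimorphism, so $C=\Coker f$.

\begin{lem}\label{hocoker}
{\rm(a)} If $Z\xr{a}U\xr{b}Z_1$ is a conflation, then $\HH Z_1$ is a homotopy cokernel of $\HH a$.

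{\rm(b)} Every morphism in $\md_d\R$ has a homotopy cokernel, which is unique up to isomorphism.
\end{lem}

\begin{proof}
(a) Suppose that $y\colon U\to Y$ in $\A$ satisfies $\HH(ya)=0$. Then $ya\in[\R[d]]$. Since $a$ is an inflation, $ya=y'a$ for some $y'\in[\R[d]]$. So $y-y'$ factors through $b$, and $\HH y$ factors through $\HH b$. Thus $\HH b$ is a weak cokernel of $\HH a$. The exact sequence $\HH U\to\HH Z_1\to\EE(-,Z)|_{\cP}\to\EE(-,U)|_{\cP}$ shows that $\Coker\HH b\cong\Ker\Sigma\HH a$.

(b) Up to isomorphism, every morphism has the form $\HH a=\HH\binom aq$, and $\binom aq$ is an inflation. So existence follows from (a).

Let $g\colon N\to C$ and $g'\colon N\to C'$ give two homotopy cokernels of the same morphism. Since $\md_d\R$ is Krull--Schmidt, we can write $C=C_0\oplus C_1$ and $g=\binom{g_0}0$ with $g_0$ left minimal, and likewise for $g'$. The morphisms $g_0$ and $g_0'$ factor through each other, so they are isomorphic. With $D=\Coker g_0$, we obtain $C_0\cong C_0'$ and
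\[
D\oplus C_1\cong D\oplus C_1'.
\]
Objects with local endomorphism ring can be cancelled from direct sums. We may therefore assume that $C_1$ and $C_1'$ have no common indecomposable summand, and we must show that both are zero. Suppose that $L$ is an indecomposable summand of one of them. Then $L$ is a summand of $D$. Cancelling this copy of $L$ from $D$ and repeating the argument, we find that $L^n$ is a summand of $D$ for all $n$. This is impossible: $D$ is a quotient of some $\HH Y$ with $Y\in\cP$, and the projective cover of $L^n$ would be a summand of $\HH Y$ for all $n$.
\end{proof}

\section{Relative presilting subcategories and $\td$-rigid pairs}

For a subcategory $\M\subseteq\md_d\R$, put
\[
\Ker\M=\{R\in\R\mid M(R[j])=0\text{ for all }M\in\M\text{ and }0\le j<d\}.
\]

\begin{defn}\label{pairs}
Let $\M\subseteq\md_d\R$ and $\E\subseteq\R$ be subcategories.
\begin{itemize}
\item[(i)] $(\M,\E)$ is a \emph{$\td$-rigid pair} if $\E\subseteq\Ker\M$ and each $M\in\M$ has a projective presentation in $\md\cP$ with Property $(S_d)$ with respect to all objects of $\M$.
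\item[(ii)] An \emph{$\M$-coresolution} of $R\in\R$ is a sequence of objects $N_0=\cP(-,R),N_1,\dots,N_d$ of $\md_d\R$ with $N_d\in\M$, in which each $N_{i+1}$ is a homotopy cokernel of a left $\M$-approximation $f_i\colon N_i\to M^i$.
\item[(iii)] A $\td$-rigid pair $(\M,\E)$ is \emph{support $\td$-tilting} if $\E=\Ker\M$ and every $R\in\R$ has an $\M$-coresolution.
\end{itemize}
\end{defn}

For $d=1$ these are the $\tau$-rigid pairs and the support $\tau$-tilting pairs of \cite[Definition 1.3]{IJY}. The notation $\td$ comes from \cite{Zh}, where the counterparts of the pairs in (i) are called \emph{positive} $\td$-rigid pairs.

\begin{thm}\label{bij1}
The map $\Phi\colon\X\mapsto(\HH(\X),\R\cap\X[-d])$ is a bijection between
\begin{itemize}
\item[\rm(I)] relative presilting subcategories of $\C$, and
\item[\rm(II)] $\td$-rigid pairs of $\md_d\R$.
\end{itemize}
\end{thm}

\begin{proof}
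\textbf{Step 1:} We describe all subcategories of $\A$.

By Theorem \ref{equiv} and the Krull--Schmidt property, each $M\in\md_d\R$ is isomorphic to $\HH X_M$ for an object $X_M\in\A$ with no nonzero summand in $\R[d]$. This object is unique up to isomorphism, and the objects $X\in\A$ with $\HH X\cong M$ are the sums $X_M\oplus R[d]$ with $R\in\R$. So $\Phi$ is a bijection from all subcategories of $\A$ to all pairs of subcategories $\M\subseteq\md_d\R$, $\E\subseteq\R$. Its inverse is
\[
(\M,\E)\longmapsto\{X_M\oplus R[d]\mid M\in\M,\ R\in\E\}.
\]

\textbf{Step 2:} We compare the rigidity conditions.

Since $\cP$ is Krull--Schmidt, $M$ has a minimal projective presentation $\pi^M$, and $\pi^M$ is a direct summand of every projective presentation of $M$. In particular it is a summand of the presentation \eqref{pres} attached to $X_M$. So $\pi^M=\HH w_0$ for a direct summand $w_0$ of $w$. The cone of $w_0$ is a summand of $X_M$ whose image under $\HH$ is $M$, so it is isomorphic to $X_M$.

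Let $\Phi(\X)=(\M,\E)$. By Lemma \ref{propS}(a), $X_M\perp\X$ if and only if $\pi^M$ has Property $(S_d)$ with respect to $\M$. As this property passes to summands, it holds for $\pi^M$ if and only if it holds for some presentation of $M$. By Lemma \ref{propS}(b), $\E[d]\perp\X$ if and only if $\E\subseteq\Ker\M$. Hence $\X\perp\X$ if and only if $(\M,\E)$ is $\td$-rigid.
\end{proof}

\begin{thm}\label{bij2}
The map $\Phi$ restricts to a bijection between
\begin{itemize}
\item[\rm(I$'$)] relative silting subcategories of $\C$, and
\item[\rm(II$'$)] support $\td$-tilting pairs of $\md_d\R$.
\end{itemize}
\end{thm}

We prepare the proof with three lemmas. In all of them, $\X$ is relative presilting and $\M=\HH(\X)$.

\begin{lem}\label{approx}
Let $a\colon Z\to U$ be an inflation such that $\HH a$ is a left $\M$-approximation. Then every morphism $y\colon Z\to Y$ in $\A$ with $\HH Y\in\M$ factors through $a$.
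\end{lem}

\begin{proof}
By Theorem \ref{equiv}, there is $y'\colon U\to Y$ with $y-y'a\in[\R[d]]$. This difference factors through $a$ by Lemma \ref{infl}.
\end{proof}

\begin{lem}\label{universal}
Suppose that $R\in\R$ has an $\M$-coresolution. Then there is a morphism $\delta\colon D\to R[d]$ in $\A$, with $\HH D\in\M$, which has the following properties.
\begin{itemize}
\item[\rm(a)] If $Z\in\A$ and $Z\perp\X$, then every morphism $Z\to R[d]$ factors through $\delta$.
\item[\rm(b)] $m[d-j]\circ\delta=0$ for every $m\colon R[j]\to X$ with $X\in\X$ and $0\le j<d$.
\end{itemize}
\end{lem}

\begin{proof}
Let $N_j$ and $f_j\colon N_j\to M^j$ be as in Definition \ref{pairs}(ii). Put $D_0=R$. Suppose that $j<d$ and that $D_j\in\A$ satisfies $\HH D_j\cong N_j$. Lift $f_j$ to a morphism $D_j\to X_{M^j}$ and adjoin a left $\R[d]$-approximation $D_j\to Q_j[d]$. By Lemma \ref{infl}, we obtain a conflation
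\[
D_j\xr{a_j}U_j\longrightarrow D_{j+1}\xr{c_j}D_j[1],\qquad U_j=X_{M^j}\oplus Q_j[d].
\]
By Lemma \ref{hocoker}, $\HH D_{j+1}\cong N_{j+1}$. Define $\delta_j\colon D_j\to R[j]$ by $\delta_0=1_R$ and $\delta_{j+1}=\delta_j[1]c_j$. Put $D=D_d$ and $\delta=\delta_d$. Then $\HH D\cong N_d\in\M$.

(a) Take a resolution \eqref{res} of $Z$, and let $\varphi_0\colon Z\to R[d]$ be given. Since $\Hom(R_i,R[d-i])=0$ for $0\le i<d$, we find successively $\varphi_{i+1}\colon\Omega^{i+1}Z\to R[d-i-1]$ with $\varphi_i=\varphi_{i+1}[1]\partial_i$. We construct morphisms $g_j\colon\Omega^{d-j}Z\to D_j$ with $\delta_jg_j=\varphi_{d-j}$, starting with $g_0=\varphi_d$.

Suppose that $g_j$ is given and $j<d$, and put $i=d-j-1$. We have $Z\perp U_j$, because $Z\perp\X$ and $Q_j[d]$ is injective. By \eqref{Ei}, the morphism $a_jg_j\colon\Omega^{i+1}Z\to U_j$ factors through $u_i$. Completing to a morphism of triangles gives $g_{j+1}\colon\Omega^iZ\to D_{j+1}$ with $c_jg_{j+1}=g_j[1]\partial_i$. Then
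\[
\delta_{j+1}g_{j+1}=(\delta_jg_j)[1]\partial_i=\varphi_{i+1}[1]\partial_i=\varphi_i.
\]
After $d$ steps we obtain $\delta g_d=\varphi_0$.

(b) By Lemma \ref{approx}, $m\delta_j$ factors through $a_j$. Hence $m[1]\delta_{j+1}=(m\delta_j)[1]c_j=0$. The claim follows because $\delta$ factors through $\delta_{j+1}[d-j-1]$.
\end{proof}

The objects $U_j$ in this proof need not lie in $\X$. The next lemma removes this defect.

\begin{lem}\label{nakayama}
Suppose that every object of $\R$ has an $\M$-coresolution. Let $Z\in\A$ satisfy $Z\perp\X$, and let $a\colon Z\to X$ be a morphism such that $X\in\X$ and $\HH a$ is a left $\M$-approximation. Then there is $z\colon Z\to Q[d]$, with $Q\in\Ker\M$, such that $\binom az$ is an inflation.
\end{lem}

\begin{proof}
Consider the covariant functor $L$ on $\R$ given by
\[
L(R)=\Coker\big(\Hom(X,R[d])\xr{\ \circ a\ }\Hom(Z,R[d])\big).
\]
It is finitely generated, since $Z$ has a left $\R[d]$-approximation. As $\R$ is Krull--Schmidt, there is a projective cover $\R(Q,-)\to L$. It corresponds to the class $\bar z\in L(Q)$ of a morphism $z\colon Z\to Q[d]$. By Lemma \ref{infl}, $\binom az$ is an inflation.

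Take $\delta\colon D\to Q[d]$ as in Lemma \ref{universal}. By part (a) of that lemma, $z=\delta\psi$ for some $\psi\colon Z\to D$. By Lemma \ref{approx}, $\psi=xa+vz$ for some $x\colon X\to D$ and $v\colon Q[d]\to D$. Write $\delta v=e[d]$ with $e\in\End(Q)$. Then
\[
z=\delta xa+e[d]z,
\]
that is, $L(e)\bar z=\bar z$. Since $\bar z$ defines a projective cover, $e$ is an automorphism.

Now let $m\colon Q[j]\to X_1$ be a morphism with $X_1\in\X$ and $0\le j<d$. Lemma \ref{universal}(b) gives $m[d-j]\,e[d]=m[d-j]\,\delta v=0$. So $m=0$, and $Q\in\Ker\M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bij2}]
Let $\X$ be relative presilting and $\Phi(\X)=(\M,\E)$. By Theorem \ref{bij1}, it is enough to prove the following two implications.

\smallskip
\textbf{Step 1:} If $\X$ is relative silting, then $(\M,\E)$ is support $\td$-tilting.

Let $R\in\Ker\M$. Then $R[d]\perp\X$ by Lemma \ref{propS}(b), and $\X\perp R[d]$ since $R[d]$ is injective. So $R[d]\in\X$ by \eqref{max}, and $\E=\Ker\M$. By Theorem \ref{equiv} and Lemma \ref{hocoker}(a), the functor $\HH$ takes the conflations of Lemma \ref{cores} to $\M$-coresolutions.

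\smallskip
\textbf{Step 2:} If $(\M,\E)$ is support $\td$-tilting, then $\X$ is relative silting.

Fix $R\in\R$ and an $\M$-coresolution $(N_i,f_i)$ of $R$. We construct objects $Z_i\in\A$ with $Z_i\perp\X$ and $\HH Z_i\cong N_i$, starting with $Z_0=R$.

Given $Z_i$ with $i<d$, lift $f_i$ to a morphism $Z_i\to X_{M^i}$. Lemma \ref{nakayama} yields a conflation
\[
Z_i\xr{b_i}X_i\longrightarrow Z_{i+1},\qquad X_i=X_{M^i}\oplus Q[d],\quad Q\in\Ker\M=\E,
\]
in which $b_i$ lifts $f_i$. Thus $X_i\in\X$, and $b_i$ is a left $\X$-approximation by Lemma \ref{approx}. As $Z_i\perp\X$ and $X_i\perp\X$, the long exact sequence gives $Z_{i+1}\perp\X$. Lemma \ref{hocoker} gives $\HH Z_{i+1}\cong N_{i+1}$.

Finally, $N_d\in\M$ and $Z_d\cong X_{N_d}\oplus R'[d]$ for some $R'\in\R$. Since $R'[d]\perp\X$, we have $R'\in\Ker\M=\E$. So $Z_d\in\X$, and $\X$ is relative silting by Lemma \ref{cores}.
\end{proof}

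\section{Relative presilting subcategories and $(d+1)$-term complexes}

Let $K^{[-d,0]}(\R)\subseteq K^b(\R)$ consist of the objects isomorphic to a complex $R_d\to\cdots\to R_0$ in degrees $-d,\dots,0$. In this section, all complexes are concentrated in these degrees. A resolution \eqref{res} has an associated complex with differentials $\varepsilon_{i+1}=u_ip_{i+1}\colon R_{i+1}\to R_i$. This is a weight complex in the sense of Bondarko \cite{Bo}.

Call a resolution \emph{minimal} if every $p_i$ is right minimal. By Lemma \ref{closed}(b), each $X\in\A$ has a minimal resolution. A \emph{morphism of resolutions} is a compatible family of morphisms of the triangles \eqref{res}. Every morphism in $\A$ extends to a morphism of any given resolutions. If the morphism is invertible and the resolutions are minimal, then so is every such extension invertible. Hence the complex $t(X)$ of a minimal resolution of $X$ is well defined up to isomorphism.

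\begin{thm}\label{complexes}
Assume \eqref{van}. Then $t$ is a bijection from the isomorphism classes of $\A$ to those of $K^{[-d,0]}(\R)$, and it preserves direct sums. For $i\ge1$, we have
\[
\EE^i(Z,X)=0\iff\Hom_{K^b(\R)}(t(Z),t(X)[i])=0.
\]
Moreover, $t$ gives a bijection from the relative (pre)silting subcategories of $\C$ to the (pre)silting subcategories of $K^b(\R)$ contained in $K^{[-d,0]}(\R)$.
\end{thm}

In \cite{ZZZ}, an enhancement is used to construct a functor $\A\to K^{[-d,0]}(\R)$. We do not claim that $t$ is a functor. Instead we compare conflations directly. Assume \eqref{van} until the end of the proof.

For $i\ge1$, we have $\Omega^{i+1}X[1]\in\R^{[1,d-1]}$. So $\Hom(p_i,R)$ is injective for all $R\in\R$, and there is an exact sequence
\begin{equation}\label{leftexact}
0\to\Hom(\Omega^iX,R)\xr{\circ p_i}\Hom(R_i,R)\xr{\circ\varepsilon_{i+1}}\Hom(R_{i+1},R)\qquad(i\ge1).
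\end{equation}
This uses only the triangles \eqref{res} of index at least $i$. The first lemma is the usual construction of Postnikov systems.

\begin{lem}\label{lift}
{\rm(a)} Every complex is the complex of a resolution of an object of $\A$.

{\rm(b)} Every chain map between the complexes of two resolutions extends to a morphism of resolutions. This is an isomorphism if the chain map is one.
\end{lem}

\begin{proof}
Both parts are proved by descending induction on $i$.

(a) Start with $\Omega^dX=R_d$. If $p_{i+1}$ has been constructed, then \eqref{leftexact} gives $u_i$ with $u_ip_{i+1}=\varepsilon_{i+1}$. Let $\Omega^iX$ be the cone of $u_i$.

(b) Let $(\varphi_i)$ be the chain map, and mark the second resolution with primes. Suppose that $\omega_{i+1}$ satisfies $\omega_{i+1}p_{i+1}=p'_{i+1}\varphi_{i+1}$. The morphisms $u_i'\omega_{i+1}$ and $\varphi_iu_i$ agree after composition with $p_{i+1}$, so they are equal by \eqref{leftexact}. Complete this square to a morphism of triangles to obtain $\omega_i$. If $\omega_{i+1}$ and $\varphi_i$ are invertible, then so is $\omega_i$.
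\end{proof}

\begin{lem}\label{horseshoe}
Fix minimal resolutions of $X,Z\in\A$. Say that a conflation $X\to Y\to Z$ and a degreewise split exact sequence $0\to t(X)\to T\to t(Z)\to0$ are \emph{associated} if $T$ is the complex of a resolution of $Y$ and both sequences come from the same two morphisms of resolutions.
\begin{itemize}
\item[\rm(a)] Every conflation $X\to Y\to Z$ is associated with such an exact sequence.
\item[\rm(b)] Every such exact sequence is associated with a conflation.
\item[\rm(c)] A conflation splits if and only if an associated sequence of complexes splits.
\end{itemize}
\end{lem}

\begin{proof}
Write $X_i=\Omega^iX$ and $Z_i=\Omega^iZ$, and use superscripts for the remaining data of the resolutions. We use the $3\times3$ lemma \cite[Proposition 1.1.11]{BBD}.

(a) Suppose that a conflation $X_i\to Y_i\to Z_i$ is given. Lifting $p_i^Z$ to $Y_i$ gives a morphism $p_i^Y\colon R_i^Y=R_i^X\oplus R_i^Z\to Y_i$ compatible with $p_i^X$ and $p_i^Z$. Apply the $3\times3$ lemma to the square formed by $p_i^X$ and $p_i^Y$. The resulting morphism $R_i^Z\to Z_i$ is $p_i^Z$, because $R_i^Y\to R_i^Z$ is a split epimorphism. So the three cocones form a triangle $X_{i+1}\to Y_{i+1}\to Z_{i+1}\to X_{i+1}[1]$, compatibly with the resolutions. Its terms lie in $\cP$, so it is a conflation and we can continue. The process ends with $Y_{d+1}=0$.

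(b) Let $R_i^Y$ be the terms of $T$. We construct the resolution of $Y$ as in Lemma \ref{lift}(a), together with triangles $X_i\to Y_i\to Z_i\to X_i[1]$ compatible with the morphisms $p_i$. We start with $Y_{d+1}=0$.

Suppose that stage $i+1$ is complete. By \eqref{leftexact}, the two squares formed by $u_i^X,u_i^Y,u_i^Z$ commute. Apply the $3\times3$ lemma to the square formed by $u_i^X$ and $u_i^Y$. It gives a morphism $u\colon Z_{i+1}\to R_i^Z$ which agrees with $u_i^Z$ after composition with $Y_{i+1}\to Z_{i+1}$. As $p_{i+1}^Z$ factors through $Y_{i+1}\to Z_{i+1}$, we get $u=u_i^Z$ from \eqref{leftexact}. So the three cones form the required triangle at stage $i$. At stage $0$, the morphism $p_0^Z$ factors through $Y\to Z$, and the triangle is a conflation.

(c) A retraction of $X\to Y$ extends to a morphism of resolutions. The resulting endomorphism of the resolution of $X$ is invertible by minimality, so $t(X)\to T$ is a split monomorphism. Conversely, a retraction of $t(X)\to T$ extends to a morphism of resolutions by Lemma \ref{lift}(b). The resulting endomorphism of the resolution of $X$ is the identity on $t(X)$, so it is invertible on $X$. Hence $X\to Y$ is a split monomorphism.
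\end{proof}

\begin{proof}[Proof of Theorem \ref{complexes}]
\textbf{Step 1:} The map $t$ is bijective.

Call a complex minimal if its differentials are radical morphisms. Since $\R$ is Krull--Schmidt, every complex is the direct sum of a minimal complex and of complexes $R\xr{1}R$. Moreover, homotopy equivalent minimal complexes are isomorphic.

In a resolution, a morphism from $\R$ to $R_i$ is annihilated by $p_i$ if and only if it factors through $\varepsilon_{i+1}$. So a resolution is minimal if and only if its complex is minimal. Lemma \ref{lift} now shows that $t$ is bijective, and it clearly preserves direct sums. The complexes $R\xr{1}R$ come from resolutions of $0$. By Lemma \ref{lift} again, the complex of \emph{any} resolution of $Y$ is therefore isomorphic to $t(Y)$ in $K^b(\R)$.

\smallskip
\textbf{Step 2:} The map $t$ preserves and reflects the vanishing of extensions.

The group $\Hom(t(Z),t(X)[1])$ classifies the degreewise split extensions of $t(Z)$ by $t(X)$. So the case $i=1$ follows from Lemma \ref{horseshoe}. For $1<i\le d$, the complex $t(\Omega^{i-1}Z)$ is $R_d^Z\to\cdots\to R_{i-1}^Z$. For degree reasons, $\Hom(t(Z),t(X)[i])\cong\Hom(t(\Omega^{i-1}Z),t(X)[1])$. Now apply \eqref{Ei}. For $i>d$ both groups are zero.

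\smallskip
\textbf{Step 3:} The map $t$ matches the thick subcategories.

By Lemma \ref{horseshoe} and Step 1, a conflation $X\to Y\to Z$ exists if and only if a triangle $t(X)\to t(Y)\to t(Z)\to t(X)[1]$ exists. Hence the thick subcategories of $\A$ correspond to those of $K^{[-d,0]}(\R)$. The last assertion of the theorem follows from this, Step 2, and Remark \ref{special}(b) applied to $K^b(\R)$.
\end{proof}

In particular, let $\R=\add R$ satisfy \eqref{van}, and let $\Lambda=\End(R)$ be a finite dimensional algebra. Then the relative silting subcategories of $\C$ correspond to the basic $(d+1)$-term silting complexes over $\Lambda$. By \cite[Theorem 4.7]{Zh}, they also correspond to the basic $\td$-tilting pairs over $\Lambda$.

The next example shows that each condition in \eqref{van} is needed.

\begin{exm}\label{exA2}
Let $1\le s\le d-1$, and let $\C$ be the bounded derived category of a quiver of type $A_2$ over a field $k$. The three indecomposable modules form a triangle $P_1\to P_2\to S\to P_1[1]$. The subcategory $\R=\add(P_1[-s]\oplus P_2)$ is silting and is equivalent to $\proj(k\times k)$. It satisfies $\Hom(\R[i],\R)=0$ for all $i\ne0,s$. The basic silting objects in $\A$ are
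\[
\begin{array}{ll}
P_1[a]\oplus P_2[b],& -s\le a\le d-s,\quad 0\le b\le d,\quad a\le b;\\
P_2[a]\oplus S[b],&0\le a\le b<d-s;\\
S[a]\oplus P_1[b],&0\le a<b\le d-s.
\end{array}
\]
Their number is $(d+1)^2+\binom{d-s+1}2$. In contrast, $K^{[-d,0]}(\R)$ contains only $(d+1)^2$ basic silting objects.
\end{exm}

\section{Relative silting subcategories without the Krull--Schmidt property}

We now let $\C$ be arbitrary. The following example shows that Theorem \ref{bij1} can fail for every $d$, even when $\C=K^b(\R)$ for an idempotent complete category $\R$ with finitely generated Hom groups.

\begin{exm}\label{exKS}
Let $\R$ be the category of pairs $(V,\theta)$, where $V$ is a free abelian group of finite rank and $\theta\in\End(V/6V)$. Its morphisms are the homomorphisms commuting with $\theta$ modulo $6$. This is an idempotent complete additive category. Define three objects as follows.
\[
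\begin{array}{c|ccc}
&V&\theta\bmod2&\theta\bmod3\\\hline
L&\ZZ&1&0\\[1mm]
U_1&\ZZ^2&\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)&0\\[1mm]
U_2&\ZZ^2&\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)&\left(\begin{smallmatrix}0&0\\0&1\end{smallmatrix}\right)
\end{array}
\]
For $i=1,2$, let $w_i=(2,0)\colon U_i\to L$, and let $X_i$ be the cone of $w_i[d-1]$ in $\C=K^b(\R)$.

\emph{The objects $X_i$ are presilting.} Every morphism $U_i\to L$ has the form $(2a,2b)$, where $3\mid b$ if $i=2$. It is the composite of $w_i$ with the endomorphism $\left(\begin{smallmatrix}a&b\\0&a\end{smallmatrix}\right)$ of $U_i$.

\emph{We have $\HH(\add X_1)=\HH(\add X_2)$.} The matrix $\left(\begin{smallmatrix}1&0\\0&3\end{smallmatrix}\right)$ defines morphisms $U_1\to U_2$ and $U_2\to U_1$. They show that $w_1$ and $w_2$ factor through each other. So $\HH X_1\cong\HH X_2=:M$ by \eqref{pres}. As $\End(L)=\ZZ$ and $w_1\binom20=4$, the ring $\End(M)$ is a quotient of $\ZZ/4$. Hence every summand of a power of $M$ is a power of $M$, and both subcategories equal $\add M$.

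\emph{We have $\add X_i\cap\R[d]=0$.} If $V[d]$ is a summand of $X_i^n$, then there is a split monomorphism $j\colon V\to U_i^n$ with $w_i^nj=0$. So the image of $j$ lies in the span of the second basis vectors. Modulo $2$, this span contains no nonzero $\theta$-stable subspace. Thus $j\equiv0\pmod2$, which forces $V=0$.

It follows that $\Phi(\add X_1)=\Phi(\add X_2)$. However, $\add X_1\ne\add X_2$. Indeed, the additive functor sending $(V,\theta)$ to the $1$-eigenspace of $\theta$ on $V/3V$ takes $X_1$ to $0$ and $X_2$ to $\mathbb F_3[d]$.
\end{exm}

Relative silting subcategories can still be classified if we replace pairs by analogues of torsion classes. For silting $\R$, compare \cite{PZ,Gu,HZ}. Let $\HH(\A)$ be the category of functors with a presentation
\begin{equation}\label{goodpres}
\cP(-,Q[d-1])\xr{\pi}\cP(-,Y_0)\to G\to0\qquad(Q\in\R,\ Y_0\in\cP).
\end{equation}
It equals $\md_d\R$ if $\C$ is Krull--Schmidt or $d=1$. Step 1 in the proof of Theorem \ref{equiv}, the isomorphisms \eqref{Sigma} and the sequence \eqref{les} do not use the Krull--Schmidt property.

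\begin{defn}
A class of objects $\G\subseteq\HH(\A)$ is a \emph{silting class} if the following conditions hold.
\begin{itemize}
\item[(T1)] $\Sigma\G\subseteq\G$, and $\G$ contains each object of $\HH(\A)$ that is a quotient of an object of $\G$.
\item[(T2)] For each $Y\in\cP$, there are a left $\G$-approximation $f\colon\cP(-,Y)\to G$ and a presentation \eqref{goodpres} of $G$ such that, for all $N\in\G$, the map $\Hom(\pi,N)$ is surjective and the map $\Hom(f,\Sigma N)$ is injective.
\end{itemize}
\end{defn}

\begin{thm}\label{classes}
For a $d$-rigid subcategory $\R$ of any triangulated category $\C$, the map $\X\mapsto\HH(\X^\wedge)$ is a bijection between
\begin{itemize}
\item[\rm(I)] relative silting subcategories of $\C$, and
\item[\rm(II)] silting classes in $\HH(\A)$.
\end{itemize}
\end{thm}

\begin{proof}
For a class $\G\subseteq\HH(\A)$ closed under isomorphisms, put $\W_\G=\{W\in\A\mid\HH W\in\G\}$.

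\smallskip
\textbf{Step 1:} Condition (T2) holds if and only if each $Y\in\cP$ has a conflation
\begin{equation}\label{env}
Y\xr{y}W_Y\longrightarrow V_Y\qquad\text{with }W_Y\in\W_\G\text{ and }\EE(V_Y,\W_\G)=0.
\end{equation}

Any morphism $y\colon Y\to W$ with $Y\in\cP$ and $W\in\A$ is an inflation by Lemma \ref{infl}. Let $V$ be its cone, and let $Z\in\A$. Then $\EE(V,Z)=0$ if and only if $\Hom(y,Z)$ is surjective and $\EE(y,Z)$ is injective. The first condition says that $\Hom(\HH y,\HH Z)$ is surjective. For the second, take a triangle \eqref{top} for $W$. The map $\EE(y,Z)$ factors as
\[
\EE(W,Z)\longrightarrow\Hom(\HH W,\Sigma\HH Z)\xr{\circ\HH y}\Hom(\HH Y,\Sigma\HH Z)\cong\EE(Y,Z).
\]
By \eqref{les}, the first map is surjective and its kernel is $\Coker\Hom(\HH w,\HH Z)$. So $\EE(y,Z)$ is injective if and only if $\Hom(\HH w,\HH Z)$ is surjective and $\Hom(\HH y,\Sigma\HH Z)$ is injective. Since the data $\pi,f$ in (T2) always have the form $\HH w,\HH y$, the claim follows.

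\smallskip
\textbf{Step 2:} The map is well defined and injective.

Let $\X$ be relative silting and $\G=\HH(\X^\wedge)$. If $\HH Z$ is a quotient of $\HH W$, then $\EE^i(X,Z)$ is a quotient of $\EE^i(X,W)$ by \eqref{Ei}. So $\G$ is closed under quotients in $\HH(\A)$, and $\W_\G=\X^\wedge$. Moreover, $\sigma W\in\X^\wedge$ for all $W\in\X^\wedge$, so (T1) holds by \eqref{Sigma}. The cotorsion pair $(\X^\vee,\X^\wedge)$ provides the conflations \eqref{env}. By Theorem \ref{AT}, $\W_\G$ determines $\X$.

\smallskip
\textbf{Step 3:} The map is surjective.

Let $\G$ be a silting class. Put $\W=\W_\G$ and $\V=\{V\in\A\mid\EE(V,\W)=0\}$. By (T1), $\W$ is closed under $\sigma$, so $\V\perp\W$.

Suppose that $\EE(\V,Z)=0$. Then the morphism $\iota\colon Z'\to Z$ of \eqref{top} factors through $Z'\to W_{Z'}$. Hence $\HH Z$ is a quotient of $\HH W_{Z'}$, and $Z\in\W$. Thus $\W=\{Z\mid\EE(\V,Z)=0\}$. In particular, $\W$ is an extension-closed subcategory containing $\R[d]$.

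We finish with Salce's pushout argument, using the dual of \cite[Proposition 3.15]{NP}. Let $Z\in\A$. Pushing out $Z'\to Z\to Q[d]$ along $Z'\to W_{Z'}$ gives conflations $W_{Z'}\to W\to Q[d]$ and $Z\to W\to V_{Z'}$. The first shows that $W\in\W$. Pushing out $\Omega Z\to R_0\to Z$ along $\Omega Z\to W_{\Omega Z}$ gives conflations $R_0\to V\to V_{\Omega Z}$ and $W_{\Omega Z}\to V\to Z$. The first shows that $V\in\V$. Hence $(\V,\W)$ is a hereditary cotorsion pair. By Theorem \ref{AT}, $\W=\X^\wedge$ for a relative silting subcategory $\X$, and $\G=\HH(\X^\wedge)$.
\end{proof}

\end{document}
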